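\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ag}{\mathfrak a}
\newcommand{\s}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\eg}{\mathfrak e}
\newcommand{\lin}{\mathfrak l}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Invariant foliations and non-solvable spaces]
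{Invariant foliations by curves and non-solvable homogeneous spaces
of dimension three: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 17B66; Secondary: 57S20, 57S25}
\keywords{Lie algebras of vector fields, homogeneous spaces, invariant
foliations}

\begin{document}
\begin{abstract}
We give a one-page proof of Doubrov's structure theorem for
one-dimensional invariant foliations on homogeneous spaces. We then
derive, without cohomology, the list of all non-solvable transitive Lie
algebras of vector fields on $\C^3$ and $\R^3$. It contains three
families that are absent from Doubrov's list.
\end{abstract}
\maketitle

\section{Introduction}

Lie~\cite{lie} found all finite-dimensional Lie algebras of vector
fields on the line and on the plane, and the primitive ones in $\C^3$.
Amaldi~\cite{am} continued this work and divided the algebras in space
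that preserve a foliation by curves into four types; his lists are
reproduced in~\cite{az}. Doubrov's paper~\cite{D} contains two
principal results:
\begin{itemize}
\item in any dimension, every homogeneous space with an invariant
  one-dimensional foliation comes from one of four constructions
  \cite[Theorem~1]{D};
\item based on this, a list of the non-solvable transitive algebras on
  $\C^3$ and $\R^3$ \cite[Appendix~A]{D}.
\end{itemize}
His proof of the first result uses Frattini subalgebras, a structure
theorem of Stitzinger, Lie's classification on the line, and a
cohomology theory of pairs with a vanishing theorem. The second rests on
second cohomology spaces, most of which are stated without computation.

We prove both results directly, as Theorems~\ref{t1} and~\ref{t2}. The
idea behind Theorem~\ref{t1} is that if the fields tangent to the leaves
do not all commute, then in suitable coordinates they include
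$\partial_z$ and $z\partial_z$. The second field grades the whole
algebra, and the theorem can be read off from Taylor expansions in $z$.
For Theorem~\ref{t2} we lift each planar algebra equivariantly with
respect to a Levi subalgebra, which leaves only a few constants to
determine.

Besides textbook Lie theory, we quote only the planar algebras and the
primitive algebras in $\C^3$, which \cite{D} also takes as known. Our
list corrects that of~\cite{D} (Remark~\ref{r:new}). Like that list, it
contains repetitions, and we do not sort them out.

Several ingredients have precedents. Straightening a field, grading by an
Euler field and bounding degrees by brackets are classical devices going
back to Lie. For polynomial fields over an algebraically closed field,
the abstract structure of an algebra tangent to a family of curves was
found in~\cite{amp}, using the Levi decomposition and root systems.
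Schneider~\cite{sch} computed the complex algebras that project
isomorphically to the plane, and he too starts by straightening two
lifted fields. Highest weight vectors are applied to planar algebras
in~\cite{abfm}; the extension of that method to $\C^3$ is described
in~\cite{abs} as work in progress. The plan of building space algebras
over planar ones is that of Lie, Amaldi and Doubrov.

Section~\ref{s:fol} proves the structure theorem. Section~\ref{s:lie}
states the results we quote and the classification theorem.
Sections~\ref{s:with} and~\ref{s:without} treat the algebras with and
without an invariant one-dimensional foliation, over both fields at once.
The list is in Appendix~\ref{app}.

\section{One-dimensional invariant foliations}\label{s:fol}

\subsection{Four constructions}
Let $k=\R$ or $\C$. Everything is local and analytic. A
\emph{homogeneous space} is thus a finite-dimensional transitive Lie
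algebra $\g$ of vector fields, or equivalently an effective pair
$(\g,\g_0)$, where $\g_0$ consists of the fields vanishing at the origin.
By transitivity, any point may be taken as the origin.

Let $\h$ be a homogeneous space with coordinates $x=(x_1,\dots,x_n)$. Add
a coordinate $z$ and put $r=\partial_z$. A \emph{lift} of $\h$ is a
homomorphism of the form $X\mapsto X+\varphi_X(x,z)r$. It is
\emph{affine} if $\varphi_X=a_X(x)z+b_X(x)$, and \emph{linear} if
moreover $b_X=0$. A linear lift is the same thing as an invariant line
bundle. Its sections are the functions $v(x)$, identified with the fields
$vr$, so that $X\cdot v=Xv-a_Xv$. The following algebras preserve the
foliation $x=\mathrm{const}$.

\begin{ex}\label{e1}
The image of a lift, when it is transitive. Equivalently, $\g=\h$ and
$\g_0$ is a subalgebra of codimension one in $\h_0$.
\end{ex}

\begin{ex}\label{e2}
Fix a linear lift and a finite-dimensional module $V\ne0$ of sections.
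Take any Lie algebra of the form
\[
\g=\{X+(a_Xz+b_X)r\mid X\in\h\}+Vr,
\]
where $b_X(x)$ depends linearly on $X$. This is an extension of $\h$ by
$V$ acting affinely on the fibres, with $V$ acting by translations.
\end{ex}

\begin{ex}\label{e3}
With the same data, take
\[
\g=\{X+a_Xzr\mid X\in\h\}+\langle zr\rangle+Vr=(\h\times k)\ltimes V.
\]
\end{ex}

\begin{ex}\label{e4}
The product $\g=\h\times\langle r,zr,z^2r\rangle$ with the projective
line.
\end{ex}

\begin{thm}\label{t1}
Let $\g$ be a homogeneous space of dimension $n+1$ with a fixed invariant
one-dimensional foliation. There is a uniquely determined homogeneous
space $\h$ of dimension $n$ such that $\g$, with its foliation, is
locally equivalent to a space obtained from $\h$ by one of
Examples~\ref{e1}--\ref{e4}.
\end{thm}

\begin{rem}
These are the examples of~\cite{D} in infinitesimal form, which is also
the form in which the theorem is proved there. The base need not exist
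globally: consider $SU(2)\times SU(2)$ foliated by the cosets of a
non-closed one-parameter subgroup (cf.~\cite{mos}).
\end{rem}

\subsection{Proof of Theorem~\ref{t1}}
Choose coordinates in which the leaves are $x=\mathrm{const}$. Each field
of $\g$ has the form $X+\varphi(x,z)r$, where $X$ is a field in the
variables $x$. The fields $X$ form the transitive algebra $\h$ induced on
the space of leaves. In all four examples the base is recovered in this
way, which proves uniqueness.

Let $\ag$ be the kernel of $\g\to\h$. If $\ag=0$, we have
Example~\ref{e1}. Otherwise, any given non-zero field of $\ag$ can be
turned into $r$: move the origin to a point where it does not vanish, and
change $z$.

\smallskip
\emph{Suppose that $\ag\ne0$ is commutative.} Arrange that $r\in\ag$.
Then $\ag=Vr$, where $V$ consists of functions of $x$. For
$X+\varphi r\in\g$ we have $[r,X+\varphi r]=\varphi_zr\in\ag$, so
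$\varphi=a(x)z+b(x)$. Dropping the term $br$ is a homomorphism that
vanishes on $\ag$. It therefore defines a linear lift of $\h$, which
preserves $V$. This is Example~\ref{e2}.

\smallskip
\emph{Suppose that $\ag$ is not commutative.} Take $u,v\in\ag$ and a
point where $[u,v]\ne0$. The fields of $\ag$ vanishing there form a
subalgebra $\ag_0$ of codimension one. Passing to linear combinations, we
may assume that $u\in\ag_0$. Then $\ad u$ acts on the line $\ag/\ag_0$ by
a non-zero scalar, which we scale to $-1$. So $-1$ is an eigenvalue of
$\ad u$ on $\ag$: there is a non-zero $e\in\ag$ with $[e,u]=e$. Turn $e$
into $r$. Then $u=(z+b(x))r$, and subtracting a multiple of $e$ we make
$b(0)=0$. With $z+b$ as the new coordinate, we obtain
\[
r,\ zr\in\g.
\]

Expand a field of $\g$ as $X+\sum_j\varphi_j(x)z^jr$. The operator
$\ad(zr)$ kills $X$ and multiplies $\varphi_jz^jr$ by $j-1$. As $\g$ is
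finite-dimensional, the sum is finite, and $X+\varphi_1zr$ and all
$\varphi_jz^jr$ with $j\ne1$ belong to $\g$. Moreover,
\begin{equation}\label{const}
\text{if $a(x)z^jr\in\g$ and $j\ge1$, then $a$ is constant.}
\end{equation}
Indeed, applying $\ad r$ we reduce to $j=1$. Then
$(\ad(azr))^ir=(-a)^ir$ for all $i$, so every value of $-a$ is a root of
the characteristic polynomial of $\ad(azr)$.

Hence $\ag=Vr+\langle zr,\dots,z^dr\rangle$ for some $d\ge1$ and some
space $V$ of functions of $x$. Since $[z^{d-1}r,z^dr]=z^{2d-2}r$, we have
$d\le2$.

If $d=1$, then $\g=\lin\ltimes Vr$, where $\lin$ consists of the fields
$X+a(x)zr$ in $\g$. The kernel of $\lin\to\h$ is spanned by the central
element $zr$, which acts on $V$ as $-1$. So the elements of $\lin$ with
zero trace on $V$ form a complementary ideal, that is, a linear lift of
$\h$. This is Example~\ref{e3}.

If $d=2$, then $[vr,z^2r]=2vzr$ and \eqref{const} show that $V=k$. If
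$X+azr\in\g$, then $ar=[r,X+azr]\in\g$, so $a$ is constant and $X\in\g$.
This is Example~\ref{e4}.\qed

\smallskip
For $n=0$ we recover Lie's three algebras on the line:
$\langle r\rangle$, $\langle r,zr\rangle$ and $\langle r,zr,z^2r\rangle$.

\subsection{Lifts}
We shall also use the standard description of homogeneous bundles.

\begin{lem}\label{l:lift}
Every action of $\h_0$ on the fibre over the origin is the restriction of
a lift, which is linear or affine if the action is. Two lifts with the
same restriction differ by a change of $z$, which is linear or affine if
both lifts are.
\end{lem}
\begin{proof}
Let $H\supset H_0$ be the local groups, and choose $\sigma(x)\in H$ with
$\sigma(x)\cdot0=x$ and $\sigma(0)=1$. Use $\sigma(x)$ to carry the
coordinate $z$ from the fibre over $0$ to the fibre over $x$. Any lift
then becomes $g\cdot(x,z)=(gx,\ \sigma(gx)^{-1}g\sigma(x)\cdot z)$. This
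formula involves only the action of $H_0$, and it defines a lift for any
such action.
\end{proof}

\section{Lie's lists and the classification theorem}\label{s:lie}

From now on $x,y,z$ are scalar coordinates, $p=\partial_x$,
$q=\partial_y$, and $\N=\{0,1,\dots\}$. Let $P_n$ be the space of
polynomials in $x$ of degree at most $n$, and $Q_n$ the same for
polynomials in $x,y$. For fields $\eta,\theta$ in the variables $y,z$
with $[\eta,\theta]=2\theta$, put
\[
S(\eta,\theta)=\langle p,\ h=2xp+\eta,\ f=x^2p+x\eta+\theta\rangle
\cong\sl_2(k),\qquad S(\eta)=S(\eta,0).
\]

By \cite{lie,gko}, a non-solvable transitive algebra on $k^2$ is locally
equivalent to one of the following. We keep the numbering of~\cite{D},
and $n\in\N$.
\[
\begin{array}{rl@{\qquad}rl}
6.&S(-q); &11.&\langle p,q,xp,xq,yp,yq\rangle;\\
7.&S(-2yq,-q); &12.&S(-q)+\langle q\rangle;\\
8.&S(0)+\langle q,yq,y^2q\rangle; &13.&S(nyq)+P_nq;\\
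9.&\text{the projective algebra }\sl_3(k);
  &14.&S(nyq)+P_nq+\langle yq\rangle.\\
10.&\langle p,q,xq,xp-yq,yp\rangle;
\end{array}
\]
For $k=\R$ there are three more. They consist of fields
$X_F=(\Re F)p+(\Im F)q$, where $F$ is a polynomial in $\zeta=x+iy$. In
algebra $8'$, $F$ is any polynomial of degree at most two. In $7'$ and
$7''$ it lies in the real span of $i\zeta$, $\varepsilon+\zeta^2$,
$i(\varepsilon-\zeta^2)$, with $\varepsilon=1$ and $\varepsilon=-1$
respectively.

By \cite{lie}, there are eight primitive algebras on $\C^3$: the
projective, affine and special affine algebras, the projective contact
algebra $\mathfrak{sp}_4$, the conformal and similarity algebras of a
flat metric, and the isometry algebras of metrics of zero and of non-zero
constant curvature.

\begin{thm}\label{t2}
Up to local equivalence, the non-solvable finite-dimensional transitive
Lie algebras of vector fields on $\C^3$ and $\R^3$ are those listed in
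Appendix~\ref{app}.
\end{thm}

The proof occupies the next two sections. We repeatedly use the following
fact. A finite-dimensional $\sl_2$-module $V$ is generated by
$V^p=\ker p$, on which $h$ is diagonalizable with eigenvalues in $-\N$.
If $V$ consists of functions, $\theta$ acts trivially on them, and
$g(y)\in V^p$ has eigenvalue $-N$, then $f\cdot x^ig=(i-N)x^{i+1}g$. So
in this case $g$ generates $P_Ng$.

\section{Algebras with an invariant one-dimensional foliation}
\label{s:with}

\subsection{Possible cases}
Apply Theorem~\ref{t1}. Example~\ref{e4} gives list~D. In the other
examples $\ag$ is solvable, so $\h$ is one of the planar algebras above.
Call an algebra of Example~\ref{e2} \emph{untwisted} if all $b_X$ vanish.
Example~\ref{e3} amounts to adding $zr$ to an untwisted algebra.

In Example~\ref{e1}, $\h_0$ induces one of Lie's three algebras on the
fibre over the origin. If it induces $\sl_2$, then $\h$ is 9, 10 or 11,
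since $\h_0$ is solvable otherwise. In these cases
$\h_0/\rad\h_0=\sl_2$, and $\g_0$ is the preimage of a Borel subalgebra,
that is, the stabilizer of a tangent direction. This gives list~B. If
$\h_0$ induces $\langle r\rangle$ or $\langle r,zr\rangle$, the lift can
be made affine by Lemma~\ref{l:lift}. We treat it as Example~\ref{e2}
with $V=0$.

It remains to find the algebras
\[
\g=\{\hat X\mid X\in\h\}+Vr,\qquad \hat X=X+(a_Xz+b_X)r,
\]
whose fields tangent to the fibre over the origin induce on it an algebra
containing $r$. Such an algebra is transitive along the whole fibre, so
all \emph{shifts} $z\mapsto z+B(x,y)$ are allowed. They change neither
$a_X$ nor $V$. We make two further observations.

First, by Lemma~\ref{l:lift} the linear lift $X+a_Xzr$ is determined by
the character $\chi(X)=a_X(0)$ of $\h_0$. Since
$[(\chi z+c)r,r]=-\chi r$,
\begin{equation}\label{eig}
-\chi(X)\ \text{is an eigenvalue of}\ \ad\hat X\ \text{on}\ \g.
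\end{equation}
Second, let $\s$ be a Levi subalgebra of $\h$. By Levi's theorem it lifts
to a subalgebra $\hat\s\subset\g$. By complete reducibility, $\hat\s$
lies in an $\hat\s$-invariant complement to $Vr$. So we may assume that
\begin{equation}\label{equiv}
[\hat X,\hat Y]=\widehat{[X,Y]}\qquad(X\in\s,\ Y\in\h).
\end{equation}

\subsection{Semisimple bases}
Here $X\mapsto\hat X$ is a lift, so it is determined by a homomorphism
$\rho\colon\h_0\to\langle r,zr\rangle$.

Suppose that $\rho$ is onto. This is impossible if $\dim\h_0=1$. It is
also impossible for 9 and $8'$, where $[\h_0,\h_0]$ is, respectively,
perfect and an irreducible real plane. For 8, $\h_0$ is a product of two
Borel subalgebras. Their images commute, so one image is everything and
the other is zero. Up to exchanging $x$ and $y$, the lift is then
$S(-2zr,r)+\langle q,yq,y^2q\rangle$. Case~8 below shows that $V=0$, so
$\g$ is in list~D.

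If $\rho$ is not onto, then after a translation of $z$ its image lies in
$\langle zr\rangle$ or in $\langle r\rangle$. So the lift is either
linear, or obtained from a linear lift by writing $r$ in place of $zr$,
in which case $\chi=0$. It therefore suffices to exhibit a linear lift
for each character of $\h_0$ and to find the modules $V\ne0$.

\smallskip
\noindent\textbf{6.} The linear lifts are $S(-q,me^{-2y}zr)$. As
$\ad\hat f$ is nilpotent, \eqref{eig} gives $m=0$. The eigenfunctions in
$V^p$ are $e^{Ny}$, so $V$ is a sum of modules $P_Ne^{Ny}$.

\smallskip
\noindent\textbf{7.} The linear lifts are $S(-2yq+mzr,-q)$. The
eigenfunctions in $V^p$ are monomials $y^j$, with eigenvalues $-m-2j$, so
$m$ is an integer. An automorphism of the pair $(\h,\h_0)$ sends $h$ to
$-h$, so we may take $m\ge0$. For each $j\in\N$ the polynomial
$x^{m+j}(1+xy)^j$ has weight $m+2j$ and is killed by $f$. Its
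$x$-derivatives span an irreducible module $W_j$ containing $y^j$. Hence
$V$ is a sum of modules $W_j$.

\smallskip
\noindent\textbf{8, 9.} The linear lifts are
\[
S(mzr)+\langle q,\ 2yq+m'zr,\ y^2q+m'yzr\rangle
\quad\text{and}\quad X+\tfrac m3(\dv X)zr.
\]
The commuting operators $p,q$ are nilpotent on $V$, so every non-zero
submodule contains $1$. By complete reducibility, $V$ is irreducible and
generated by $1$. The weights of $1$ show that $m,m'\in\N$. Thus
$V=\langle x^iy^j\mid i\le m,\ j\le m'\rangle$ for 8, and $V=Q_m$ for 9,
since these spaces are invariant.

\smallskip
\noindent$\mathbf{8'.}$ The linear lifts are $X_F+\Re(mF')zr$ with
$m\in\C$. The complexification is case~8 in the variables
$\zeta,\bar\zeta$, with $m'=\bar m$. So $m\in\N$, and $V$ consists of the
real polynomials of degree at most $m$ in each of $\zeta$ and
$\bar\zeta$.

\smallskip
\noindent$\mathbf{7',\,7''.}$ The linear lifts are $X_F+m(\Im F')zr$ with
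$m\in\R$. The rotation spanning $\h_0$ has imaginary eigenvalues in every
finite-dimensional module, so $m=0$ by~\eqref{eig}. The complexification
is case~7 with $m=0$. The modules $W_j$ have distinct dimensions $2j+1$,
so they are stable under conjugation. Hence $V$ is a sum of their real
forms $H_j$.

\subsection{Bases 10 and 11}
Here $\s=\langle xq,xp-yq,yp\rangle$; put $D=xp+yq$. Since $\chi$
vanishes on $\s$, we may take $a_X=0$ on algebra~10 and
$a_D=\lambda\in k$.

The operators $p,q$ have non-zero weights under $xp-yq$, so they are
nilpotent on $V$, and $V$ consists of polynomials. The spaces of
homogeneous polynomials are pairwise non-isomorphic irreducible
$\s$-modules, and $V$ is closed under differentiation. So $V=Q_N$ with
$N\ge-1$, where $Q_{-1}=0$.

By \eqref{equiv}, the field $[\hat p,\hat q]\in Vr$ is $\s$-invariant. It
thus equals $2\beta r$ for a constant $\beta\in V$. By the Poincar\'e
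lemma, a shift gives
\[
\hat p=p-\beta yr,\qquad \hat q=q+\beta xr.
\]
For $X\in\s$, the fields $X$ and $\hat X$ have the same brackets with
$\hat p$ and $\hat q$. So $b_X$ is constant, and it is zero because $\s$
is perfect. If $N\ge1$, the terms with $\beta$ lie in $Vr$ and can be
dropped.

For 11, the field $\hat D=D+(\lambda z+c)r$ commutes with $\s$, so $c$ is
constant. It can be dropped if $V\ne0$, and removed by a translation of
$z$ if $\lambda\ne0$. Finally,
$[\hat p,\hat D]=\hat p+\beta(2-\lambda)yr$, and similarly for $\hat q$.
So when $N=0$ and $\beta\ne0$, we get a Lie algebra exactly when
$\lambda=2$.

\subsection{Bases 12, 13 and 14}
Here $\s=S(\eta_0)$, with $\eta_0=-q$ for 12 and $\eta_0=nyq$ otherwise.
For 12 put $n=0$. The field $\hat f$ is ad-nilpotent. So are the fields
$\widehat{x^iq}$ when $n\ge1$, as they lie in $[\g,\rad\g]$.
By~\eqref{eig} we may therefore take
\[
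a_p=a_{x^iq}=0,\qquad a_h=m,\qquad a_f=mx,\qquad a_{yq}=\lambda
\qquad(m,\lambda\in k).
\]

\smallskip
\emph{The modules.} The space $V^p$ consists of functions of $y$. It is
stable under $q$, and $h$ acts on it as $\eta_0-m$.
\begin{itemize}
\item For 12, $V$ is a sum of modules $P_Ne^{(N-m)y}$.
\item For 13 with $n=0$, we get $V=P_m\otimes U$, where $U=V^p$ is any
  finite-dimensional space of functions of $y$ closed under
  differentiation.
\item In the remaining cases $V^p$ is also stable under $yq$, so
  $V^p=\langle1,y,\dots,y^l\rangle$ and
  \[
  V=V_l:=P_m+P_{m-n}\,y+\dots+P_{m-nl}\,y^l,\qquad nl\le m.
  \]
  We put $V_{-1}=0$.
\end{itemize}
In the last two items $m\in\N$ unless $V=0$.

\smallskip
\emph{The lifts of $\s$ and $q$.} By \eqref{equiv}, $\hat p$ and $\hat q$
commute, so a shift gives $\hat p=p$ and $\hat q=q$. Their brackets with
$\hat h$ show that $b_h$ is a constant $c$. By a translation of $z$ we
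arrange that $mc=0$. The relation $[p,\hat f]=\hat h$ gives
$b_f=cx+\psi(y)$. Thus
\[
\hat\s=S\bigl(\eta_0+(mz+c)r,\ \psi r\bigr),\qquad
\eta_0\psi=(m+2)\psi,
\]
where the last equation expresses $[\hat h,\hat f]=2\hat f$. If $n=0$,
then $[q,\hat f]=0$, so $\psi$ is constant. In all cases, therefore,
\[
\psi=\beta y^d,\qquad \beta(nd-m-2)=0,\qquad d\in\N,\qquad
d=0\ \text{if}\ n=0.
\]
This settles 12, and 13 with $n=0$.

\smallskip
\emph{The lift of $P_nq$.} Put $q_0=q$ and
\begin{equation}\label{qi}
q_i=x^iq+\tfrac in\,x^{i-1}\psi'r\qquad(1\le i\le n).
\end{equation}
Direct computation gives
\[
[\hat f,q_i]=(i-n)q_{i+1},\qquad
[q_i,q_j]=\tfrac{j-i}n\,x^{i+j-1}\psi''r.
\]
The first formula and \eqref{equiv} show that $\widehat{x^iq}=q_i$. The
second shows that $\psi''\in V$, that is, $\beta=0$ or $l\ge d-2$.
Conversely, this condition puts all $[q_i,q_j]$ in $Vr$, because
$m-n(d-2)=2n-2$ when $\beta\ne0$. This settles~13.

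\smallskip
\emph{The lift of $yq$.} The field $Y=\widehat{yq}=yq+(\lambda z+b)r$
commutes with $\hat\s$, and $[q,Y]\equiv q$ modulo $Vr$. These conditions
say that $b=b(y)$ and
\[
nyb'-mb+\lambda c=0,\qquad \beta(\lambda-d)=0,\qquad b'\in V.
\]
They are also sufficient, since applying $\ad\hat f$ gives
$[q_i,Y]\equiv q_i$. By the third condition, $b$ is a polynomial of
degree at most $l+1$. As $mc=0$, the first gives $\lambda c=0$ and allows
$y^i$ to occur in $b$ only if $m=ni$. So modulo $V$ we have
$b=\gamma y^{l+1}$, with $\gamma=0$ unless $m=n(l+1)$.

When $m=n(l+1)$, the shift $z\mapsto z+ty^{l+1}$ preserves $\hat\s$,
changes each $q_i$ by an element of $Vr$, and adds $t(l+1-\lambda)$ to
$\gamma$. So we may take $\gamma=0$ unless also $\lambda=l+1$. This
settles 14 and completes list~C.

\section{Algebras without invariant one-dimensional foliations}
\label{s:without}

\subsection{Imprimitive algebras}
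Let $\g$ be non-solvable and imprimitive, with no invariant line field.
It preserves a foliation by surfaces $x=\mathrm{const}$. The tangent
plane $T$ of the leaf at the origin is the only proper non-zero submodule
of $\g/\g_0$, since two invariant planes would meet in a line. Now let
$\ag$ be the ideal of fields tangent to these surfaces. As $\g_0\ne0$, we
have $\dim\g\ge4$, whereas $\g/\ag$ acts effectively on a line. So
$\ag\ne0$.

\smallskip
\emph{Affine coordinates.} Let $I\subset\ag$ be a minimal ideal of $\g$.
Its values at the origin span $T$. If $I$ were not commutative, it would
be semisimple, and $\g=I\times I'$. The ideal $I'$ would not be tangent
to the leaves, so it would be transitive. Then non-zero fields of $I$,
which commute with $I'$, would vanish nowhere. This gives $\dim I=2$, a
contradiction.

So $I$ is commutative, and we may assume that $q,r\in I$. As in the proof
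of Theorem~\ref{t1}, all fields of $\g$ now have the form
\[
\xi(x)p+\bigl(A(x)w+b(x)\bigr)\partial_w,\qquad w=(y,z).
\]
Let $\m$ be the Lie algebra of the matrix functions $A$ that come from
$\ag$. The argument for \eqref{const}, applied to $q$ and $r$, shows that
their eigenvalues are constant. Hence $\tr A$ and, by polarization,
$\tr AB$ are constant for $A,B\in\m$.

\smallskip
\emph{The algebra $\m$.} The traceless parts of the matrices $A(0)$,
$A\in\m$, form a subalgebra of $\sl_2$. It is normalized by the
irreducible action of $\g_0$ on $T$, so it is $\sl_2$, or $\so_2$ with
$k=\R$, or zero. By homogeneity the same alternative holds at every $x$.

In the last two cases $\ag$ is solvable, so $\g=\sl_2(k)\ltimes\ag$. The
Borel subalgebra of $\sl_2(k)$ that preserves the leaf is triangularizable
on $I$, and hence on its quotient $T$. This excludes the zero case, in
which $\ag$ acts on $T$ by scalars.

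The trace form is non-degenerate on $\sl_2$ and $\so_2$, and it does not
depend on $x$. So a traceless part that vanishes at $0$ vanishes
identically. Thus evaluation at $0$ identifies $\m$ with $\sl_2$ or
$\gl_2$, or with $\R(\alpha+i)$ or $\C$ acting on $\R^2=\C$. The identity
matrix, if present, corresponds to $E=yq+zr$.

\smallskip
\emph{Splitting.} Choose $Y\in\ag$ whose matrix has eigenvalues $\pm1$ or
$\alpha\pm i$, and shift $w$ by $A^{-1}b$ to make $Y$ linear in $w$. On
the fields $b(x)\partial_w$, the operator $\ad Y$ is annihilated by a
polynomial with roots $\pm1$ or $-\alpha\pm i$. On the fields
$\xi p+Aw\partial_w$, it is annihilated by one with roots $0,\pm2$ or
$0,\pm2i$. The two polynomials are coprime. So $\g=\lin\ltimes V$, where
$V$ consists of fields of the first kind and $\lin$ of fields of the
second.

The ideal $\m$ of $\lin$ has a complementary ideal $\eg$. If $\m=\sl_2$,
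take its centralizer. If $\m=\gl_2$, take the elements of its centralizer
with zero trace on $V$. Otherwise take a Levi subalgebra of $\lin$; it
acts trivially on $\m$, because $\m$ is one-dimensional modulo the
central field $E$.

\smallskip
\emph{Normal form.} Choose $x$ so that $\eg$ projects onto
$\langle p\rangle$, $\langle p,xp\rangle$ or $\langle p,xp,x^2p\rangle$.
A linear change of $w$, depending on $x$, makes its first generator equal
to $p$. Then the matrices in $\m$ are constant. The matrices of the other
generators commute with $\m$, so they are scalars (complex scalars if
$\m$ is commutative). By the commutation relations, these generators are
$2xp+mE$ and $x^2p+mxE$, with $m$ constant.

If $\m\supset\sl_2$, then $V$ is stable under all constant matrices. So
$V=Uq+Ur$, where $U$ is a space of functions of $x$ stable under $p$. If
$\dim\eg\ge2$, it is also stable under $xp$, so $U=P_n$. If $\dim\eg=3$,
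then moreover $m=n$. If $\m$ is commutative, then $\dim\eg=3$ and $V$ is
a complex space of functions. The same argument gives $V=P_n\otimes\C$
and $m=n$. This is list~A.

\subsection{Real primitive algebras}
Let $\g$ be primitive on $\R^3$. If $\g_\C$ is primitive, then $\g$ is a
real form of one of Lie's eight algebras. Suppose it is not. An invariant
complex foliation by surfaces would be real, or would meet its conjugate
in a real foliation by curves. So $\g_\C$ preserves a line field
$L\ne\bar L$.

Every non-zero ideal of $\g$ is transitive. A commutative one would
consist of all translations, making the real plane field $L+\bar L$
integrable. So $\g$ is semisimple. Also, $\g_\C$ has no ideal with
one-dimensional orbits, since its sum with its conjugate would be
intransitive.

By Section~\ref{s:with}, $\g_\C$ is therefore one of
$\mathrm C_6$--$\mathrm C_9$ with $V=0$, or it is $\sl_3$ from list~B. In
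the first case $r$ commutes with $\g_\C$. Then $\g_0$ kills a non-zero
complex tangent vector, hence a real one, contrary to primitivity. In the
second case $(\g_0)_\C$ is a Borel subalgebra, so $\g$ is a quasi-split
form, $\sl_3(\R)$ or $\su(2,1)$. The subalgebra $\g_0$ is maximal only in
the latter. This gives list~P and proves Theorem~\ref{t2}.\qed

\begin{rem}\label{r:new}
The following families are absent from \cite[Appendix~A]{D}.
\begin{enumerate}
\item $\mathrm C_8$ with $V=k$ and a general ratio $c:c'$. This ratio is,
  up to inversion, an invariant of the derived algebra. Entry C3c
  of~\cite{D} has $c=c'$. The general case does occur in Amaldi's list,
  see~\cite{az}.
\item $\mathrm C_{14}$ with $\gamma\ne0$, $n\ge1$ and $l\ge0$. Entry C10e
  of~\cite{D} covers only $n=0$. The smallest case is
  \[
  S(yq+zr)+\langle yq+(y+z)r\rangle+P_1q+P_1r,
  \]
  where the centralizer of the Levi subalgebra acts on the nilradical
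  with Jordan blocks.
\item The real algebras $\mathrm A'$ with $n\ge1$. They have no invariant
  line field, yet their stationary subalgebras are solvable, unlike those
  of A1--A6 in~\cite{D}.
\end{enumerate}
\end{rem}

\appendix
\section{Summary of results}\label{app}

The notation is that of Section~\ref{s:lie}. In addition, $U$ denotes a
finite-dimensional space of functions of one variable closed under
differentiation, and $\Lambda$ a finite subset of $\N$.

\subsection*{P. Primitive algebras}
For $k=\C$, Lie's eight algebras. For $k=\R$, their real forms (the
metric may be Riemannian or Lorentzian, and the curvature of either
sign), and $\su(2,1)$ acting on the sphere $S^3\subset\C^2$.

\subsection*{A. Algebras preserving a foliation by surfaces}
Put $E=yq+zr$ and $J=yr-zq$. The algebras are $\eg+\m+Uq+Ur$, where
$U\ne0$ consists of functions of $x$, $\m$ is
$\langle yr,yq-zr,zq\rangle$ or $\langle yq,yr,zq,zr\rangle$, and
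$(\eg,U)$ is one of
\[
(\langle p\rangle,\ U),\qquad
(\langle p,2xp+mE\rangle,\ P_n)\ \ (m\in k),\qquad
(S(nE),\ P_n).
\]
For $k=\R$ there is also the family $\mathrm A'$: the third pair, with
$\m=\langle J+\alpha E\rangle$, $\alpha\in\R$, or $\m=\langle J,E\rangle$.

\subsection*{B. Actions on tangent directions}
The images of the planar algebras 9, 10 and 11 under
$up+vq\mapsto up+vq+\bigl(v_x+(v_y-u_x)z-u_yz^2\bigr)r$.

\subsection*{C. Algebras acting affinely on the fibres}
Each algebra is spanned by the fields shown and by $Vr$. The index is the
number of the base. The constants $c,c',\beta,\gamma$ are called
\emph{twists}. If all twists vanish, we require $V\ne0$, and adding $zr$
gives a second algebra of the list.

\begin{itemize}\setlength{\itemsep}{4pt}
\item[$\mathrm C_6$.] $S(-q,\ ce^{-2y}r)$;\quad
  $V=\sum_{N\in\Lambda}P_Ne^{Ny}$.

\item[$\mathrm C_7$.] $S(-2yq+(mz+c)r,\ -q)$;\quad $V$ is spanned by the
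  polynomials $x^{m+j}(1+xy)^j$, $j\in\Lambda$, and their
  $x$-derivatives. Here $m\in\N$ and $mc=0$.

\item[$\mathrm C_8$.]
  $S((mz+c)r)+\langle q,\ 2yq+(m'z+c')r,\ y^2q+y(m'z+c')r\rangle$;\quad
  $V=0$ or $V=\langle x^iy^j\mid i\le m,\ j\le m'\rangle$. Here
  $m,m'\in\N$, and $c=c'=0$ or $m=m'=0$.

\item[$\mathrm C_9$.] $X+\frac13(\dv X)(mz+c)r$ for $X$ in
  algebra~9;\quad $V=0$ or $V=Q_m$. Here $m\in\N$ and $mc=0$.

\item[$\mathrm C_{10}$.]
  $\langle p-\beta yr,\ q+\beta xr,\ xq,\ xp-yq,\ yp\rangle$;\quad
  $V=Q_N$, $N\ge-1$. Here $\beta=0$ unless $N=0$.

\item[$\mathrm C_{11}$.] The fields of $\mathrm C_{10}$ and
  $xp+yq+(\lambda z+c)r$;\quad $V=Q_N$, $N\ge-1$. Here $\beta=0$ unless
  $(N,\lambda)=(0,2)$, and $c=0$ unless $(N,\lambda)=(-1,0)$.

\item[$\mathrm C_{12}$.] $S(-q+(mz+c)r,\ \beta r)+\langle q\rangle$;\quad
  $V=\sum_{N\in\Lambda}P_Ne^{(N-m)y}$. Here $m\in k$ and
  $mc=(m+2)\beta=0$.

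\item[$\mathrm C_{13}$.]
  $S(nyq+(mz+c)r,\ \beta y^dr)+\langle q_0,\dots,q_n\rangle$, with $q_i$
  given by \eqref{qi} for $\psi=\beta y^d$. Here $n,d\in\N$,
  $mc=\beta(nd-m-2)=0$, and $m\in\N$ if $V\ne0$.

  If $n=0$, then $d=0$, and $V=0$ or $V=P_m\otimes U$ with $U$ consisting
  of functions of $y$.

  If $n\ge1$, then $V=V_l=\sum_{j=0}^lP_{m-nj}\,y^j$, where $l=-1$ or
  $0\le nl\le m$, and $l\ge d-2$ if $\beta\ne0$.

\item[$\mathrm C_{14}$.] The fields of $\mathrm C_{13}$ and
  $yq+(\lambda z+\gamma y^{l+1})r$;\quad $V=V_l$ with $l\ge-1$, also when
  $n=0$. Besides the conditions of $\mathrm C_{13}$, we require
  $\lambda c=\beta(\lambda-d)=0$, and $\gamma=0$ unless $\lambda=l+1$ and
  $m=n(l+1)$.
\end{itemize}

For $k=\R$ there are also:
\begin{itemize}\setlength{\itemsep}{4pt}
\item[$\mathrm C_{7'}$.] $X_F+c(\Im F')r$ for $X_F$ in $7'$ or in
  $7''$;\quad $V=\sum_{j\in\Lambda}H_j$. Here $H_j$ is the irreducible
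  module of functions of dimension $2j+1$; for $7'$ it consists of the
  spherical harmonics of degree $j$.

\item[$\mathrm C_{8'}$.] $X_F+\Re\bigl((mz+c)F'\bigr)r$ for $X_F$ in
  $8'$;\quad $V=0$, or $V$ is the space of real polynomials of degree at
  most $m$ in each of $\zeta,\bar\zeta$. Here $m\in\N$, $c\in\C$ and
  $mc=0$.
\end{itemize}

Rescaling $z$ multiplies all twists by a common factor, and in
$\mathrm C_{12}$--$\mathrm C_{14}$ rescaling $x$ rescales $\beta$ alone.
So each non-zero twist can be made equal to $1$, except that the ratios
$c:c'$ and $c:\gamma$, and the argument of $c$ in $\mathrm C_{8'}$,
remain. Exchanging $x$ and $y$ inverts $c:c'$, and $\zeta\mapsto\bar\zeta$
conjugates $c$ in $\mathrm C_{8'}$.

\subsection*{D. Products}
The algebras $\h\times\langle r,zr,z^2r\rangle$, where $\h$ is any
transitive planar algebra, solvable or not \cite{lie,gko}.

\end{document}
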